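\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,geometry,enumitem}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\de}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathsf 1}
\newcommand{\Lg}{\mathsf L}
\newcommand{\cl}{\mathfrak c_1}
\newcommand{\cu}{\mathfrak c_2}
\newcommand{\Tex}{T_{\rm ext}}
\newcommand{\Rd}{R_{\rm dir}}
\newcommand{\Ri}{R_{\rm ind}}
\newcommand{\ti}{\tau_{\rm i}}
\newcommand{\td}{\tau_{\rm d}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Sharp asymptotics on evolving networks]{Sharp asymptotics for the contact process\\ on evolving scale-free networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}{\small{\bf Abstract:}
We study the contact process with small infection rate $\lambda$ on scale-free networks in which a vertex of expected degree $k$ resamples its connections at a rate of order $k^\eta$. Jacob, Linker and M\"orters found the phase diagram and the metastable exponents for two connection kernels. For every kernel in their class and every $\eta\in\mathbb R$, we show that extinction is fast if an explicit integral operator is bounded, and slow otherwise. In the first case we find the order of the extinction time. In the second we prove their conjecture that a metastable density exists. For a family of kernels containing both of theirs we find this density up to constant factors, and exhibit a survival strategy that beats the four known ones. We also treat the phase boundary, where the density can be as small as $\exp(-\exp(c\lambda^{-3}))$ already for the factor kernel.}
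\end{quote}

\noindent\emph{MSC Classification:} Primary 05C82; Secondary 82C22.

\section{Introduction}

This paper asks how long, and at what density, a weak infection persists on a network whose edges are continually renewed. The setting was introduced by Jacob and M\"orters~\cite{JM} and developed by Jacob, Linker and M\"orters~\cite{JLM19,JLM24}. It consists of
\begin{itemize}[leftmargin=*]
\item an \emph{inhomogeneous random graph} on $N$ vertices, given by a kernel $p$, whose degrees follow a power law with exponent $\tau>2$;
\item \emph{vertex updating}, in which a vertex of expected degree $k$ redraws all its edges at a rate of order $k^\eta$;
\item the \emph{contact process} with recovery rate one and infection rate $\lambda$.
\end{itemize}
The best result we know of is Theorem~1 of~\cite{JLM24}, which includes the main theorem of~\cite{JLM19}; see~\cite{JLM22} for edge updating. For the factor and preferential attachment kernels it locates the boundary between polynomial and exponential extinction times. On the exponential side it finds $\xi$ such that the density of the infection is $\lambda^{\xi+o(1)}$. We strengthen this theorem in four ways.
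\begin{itemize}[leftmargin=*]
\item We decide between fast and slow extinction for \emph{every} kernel allowed in~\cite{JLM24}.
\item In the fast phase we find the expected extinction time up to constants. Its exponent was left open in~\cite{JLM24}.
\item In the slow phase we show that the metastable density exists, as conjectured in~\cite{JLM19}. For a one-parameter family of kernels we find it up to constants.
\item We settle the behaviour on the phase boundary.
\end{itemize}

Three effects explain the new features. The first concerns \emph{short spells}, where a spell is the period between two updates of a vertex. A vertex of degree $k$ starts a spell with healthy neighbours. At the end of a spell of length $\ell<1$ they reinfect it at a rate of about $\lambda^2k\ell$, so it loses the infection with probability about $\ell\wedge(\lambda^2k\ell)^{-1}$. For $0\le\eta<\frac12$, averaging over $\ell$ produces a logarithm. Such a logarithm appears in the lower bounds of~\cite{JLM24}, and we show that it cannot be removed.

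The second is \emph{accumulation over scales}. On the phase boundary no single range of degrees sustains the infection, but the sum of the contributions of all ranges diverges. For the factor kernel with $\eta=0$ and $\tau=4$, degrees of order $2^n$ contribute about $\lambda^3/n$ to the reproduction number. The infection therefore needs about $\exp(c\lambda^{-3})$ dyadic scales, and its density is doubly exponentially small.

The third is \emph{slow relaying}. In the indirect strategies of~\cite{JLM19,JLM24}, powerful vertices communicate through vertices of bounded degree. A path of length two transmits at rate $\lambda^2$, so a relay loses no efficiency as long as it updates at least at this rate. For some kernels the best relays are those with update rate of order exactly $\lambda^2$.

Our proofs differ from the earlier ones as follows.
\begin{itemize}[leftmargin=*]
\item \emph{Lower bounds.} A sprinkling argument shows that survival on the local limit always implies exponentially long survival on the network. Each strategy then reduces to a branching process estimate.
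\item \emph{Upper bounds.} The survival probabilities on the local limit satisfy one-step integral inequalities, which we solve by Gronwall's lemma. Extinction times are bounded by a renewal inequality and a decomposition of infection paths into scales.
\end{itemize}

\section{Main results}

Fix $\gamma\in(0,1)$, $\eta\in\mathbb R$ and $\kappa_0>0$. Put $\tau=1+1/\gamma$ and, for $x,y\in(0,1]$,
\[
d(x)=x^{-\gamma},\qquad \kappa(x)=\kappa_0d(x)^\eta,\qquad \kappa_{xy}=\kappa(x)+\kappa(y).
\]
As in~\cite{JLM24}, a \emph{kernel} is a symmetric continuous function $p\colon(0,1]^2\to(0,\infty)$, nonincreasing in each variable, such that for some positive constants $\cl,\cu$,
\begin{equation}\label{condp}
\cl d(x)\le p(x,1)\le\int_0^1p(x,y)\de y\le\cu d(x).
\end{equation}
Initially, distinct vertices $i,j\in\{1,\dots,N\}$ are joined independently with probability $p_{ij}=\frac1Np(\frac iN,\frac jN)\wedge1$. Vertex $i$ updates at rate $\kappa_i=\kappa(i/N)$, and then all pairs containing $i$ are resampled. Infected vertices recover at rate one and infect each current neighbour at rate $\lambda$.

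Start with all vertices infected. Let $\Tex$ be the extinction time and $I_N(t)$ the expected proportion of infected vertices at time $t$. Extinction is \emph{fast} if $\E[\Tex]$ is at most polynomial in $N$ for all small $\lambda$. It is \emph{slow} if for every $\lambda>0$ there is $\eps>0$ with $\P(\Tex\ge e^{\eps N})\to1$. There is a \emph{metastable density} $\rho(\lambda)>0$ if, for some $\eps>0$, we have $I_N(t_N)\to\rho(\lambda)$ whenever $t_N\to\infty$ and $t_N\le e^{\eps N}$. Define
\[
\theta(k)=\begin{cases}k^{1-\eta}&\text{if }\eta<0,\\ k^{1-2\eta}/\log(ek)&\text{if }0\le\eta<\frac12,\\ 1&\text{if }\eta\ge\frac12,\end{cases}
\qquad H(x,y)=\sqrt{\theta_x\theta_y}\,(1\wedge\kappa_{xy})\,p(x,y),
\]
where $\theta_x=\theta(d(x))$. We regard $H$ as an integral operator on $L^2(0,1)$.

\begin{theorem}\label{thm1}
Let $p$ be any kernel and $\eta\in\mathbb R$.
\begin{itemize}
\item[(a)] If $H$ is unbounded, extinction is slow. For every $\lambda>0$ there is a metastable density $\rho(\lambda)$, equal to the survival probability on the local limit.
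\item[(b)] If $H$ is bounded, extinction is fast. For all sufficiently small $\lambda$, with constants that may depend on $\lambda$ but not on $N\ge2$,
\[
\E[\Tex]\asymp\begin{cases}N^{\gamma(1-\eta)}&\text{if }\eta<0,\\ N^{\gamma(1-2\eta)}/\log N&\text{if }0\le\eta<\frac12,\\ \log N&\text{if }\eta\ge\frac12.\end{cases}
\]
\end{itemize}
\end{theorem}

We compute the density for the \emph{interpolation kernels}, see e.g.~\cite{HHM,JKM},
\begin{equation}\label{interp}
p(x,y)=\beta\,\big(d(x)\vee d(y)\big)\big(d(x)\wedge d(y)\big)^\sigma,\qquad\beta>0,\quad0\le\sigma<\tau-1.
\end{equation}
The values $\sigma=1$, $\sigma=\tau-2$ and $\sigma=0$ give the factor, preferential attachment and strong kernels. Let $\ti$ equal $4-\eta$, $4-2\eta$ and $3$ in the three ranges of $\eta$ above, and let $\td=\sigma-1+(\ti\wedge4)$. Put
\[
\Lg=\log\tfrac1\lambda,\quad\varphi(u)=\frac u{\log(1+u)},\quad r(k)=\lambda\wedge k^\eta,\quad
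T(k)=\begin{cases}\varphi(\lambda^2k^{1-2\eta})&\text{if }\eta\ge0,\\ \lambda^2k^{1-\eta}&\text{if }\eta<0.\end{cases}
\]
Here $T(k)$ is the local survival time at a powerful vertex of degree $k$. The reproduction numbers for direct and indirect spreading among such vertices are
\[
\Rd(k)=r(k)T(k)k^{2+\sigma-\tau},\qquad\Ri(k)=\lambda^2G(k)T(k)k^{3-\tau}.
\]
The factor $G$ is the gain from the best choice of relays. With $\nu=2\sigma+1-\tau$,
\[
G(k)=\begin{cases}\lambda^{2\nu/\eta}&\text{if }\eta\le-1\text{ and }0<\nu<-\eta,\\ \Lg&\text{if }\eta\notin(-1,0)\text{ and }\nu=0,\\ \log(e+\lambda k^{-\eta})&\text{if }\eta\in(-1,0)\text{ and }\nu=-1-\eta,\\ 1&\text{otherwise.}\end{cases}
\]
Let $k_0=1$ if $\eta\ge0$ and $k_0=\lambda^{-2}\Lg$ if $\eta<0$. Finally, set
\[
k_\lambda=\begin{cases}\lambda^{-1/(2+\sigma-\tau)}&\text{if }\eta<0\text{ and }\tau\le\sigma+\frac32,\\ \inf\{k\ge k_0\colon\Rd(k)\vee\Ri(k)\ge1\}&\text{otherwise.}\end{cases}
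\]

\begin{theorem}\label{thm2}
Consider the kernel \eqref{interp}.
\begin{itemize}
\item[(a)] If $\tau>\ti$ and $\tau\ge\td$, then $H$ is bounded and Theorem~\ref{thm1}(b) applies.
\item[(b)] If $\tau<\ti\vee\td$, extinction is slow and $\rho(\lambda)\asymp\lambda k_\lambda^{2-\tau}$ as $\lambda\downarrow0$.
\item[(c)] If $\tau=\ti\ge\td$, extinction is slow and, as $\lambda\downarrow0$,
\[
\begin{array}{lr|cc}
&&\td=\ti&\td<\ti\\ \hline
\eta<0\colon&\log(1/\rho(\lambda))\asymp&\lambda^{-2}&\lambda^{-4}/G\\
0\le\eta<\frac12\colon&\log\log(1/\rho(\lambda))\asymp&\lambda^{-3}&\lambda^{-4}\\
\eta\ge\frac12\colon&\log(1/\rho(\lambda))\asymp&\lambda^{-1}&\lambda^{-2}
\end{array}
\]
In the top right entry $G$ does not depend on $k$.
\end{itemize}
\end{theorem}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|}\hline
\textbf{Factor kernel}, $\tau<\ti$&order of $k_\lambda$\\ \hline
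$\tau\le\frac52+(\eta\vee0)$&$\lambda^{-1/(3-\tau)}$\\
$\eta\ge0$, $\tau>\frac52+\eta$&$(\lambda^{-3}\Lg)^{1/(\ti-\tau)}$\\
$\eta<0$, $\frac52<\tau\le\tau_*$&$\lambda^{-2}\Lg$\\
$\eta<0$, $\tau_*<\tau\le4+2\eta$&$\lambda^{-3/(\ti-\tau)}$\\
$\eta<0$, $\tau_*\vee(4+2\eta)<\tau<4+\eta$&$\lambda^{-2/(4-\tau)}$\\
$-1<\eta<0$, $\tau=4+\eta$&$(\lambda^{4}\Lg)^{-1/(\ti-\tau)}$\\
$\eta<0$, $\tau>\tau_*\vee(4+\eta)$&$\lambda^{-4/(\ti-\tau)}$\\ \hline
\textbf{Preferential attachment kernel}, $\eta<\frac12$ or $\tau<3$&order of $k_\lambda$\\ \hline
$\tau\le2+2\eta$&$\lambda^{-2/(3-\tau)}$\\
$0\le\eta<\frac12$, $2+2\eta<\tau\le\frac{8+2\eta}3$&$(\lambda^{-4}\Lg)^{1/(\ti-\tau)}$\\
$0\le\eta<\frac12$, $\tau>\frac{8+2\eta}3$&$(\lambda^{-3}\Lg)^{1/(1-2\eta)}$\\
$\eta\le-\frac12$ or $\tau\le2-\eta$&$\lambda^{-2}\Lg$\\
$-\frac12<\eta<0$, $2-\eta<\tau\le\frac{8+\eta}3$&$\lambda^{-4/(\ti-\tau)}$\\
$-\frac12<\eta<0$, $\tau>\frac{8+\eta}3$&$\lambda^{-3/(1-\eta)}$\\ \hline
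\end{tabular}\medskip
\caption{Theorem~\ref{thm2}(b) for the kernels of~\cite{JLM24}. The density is of order $\lambda k_\lambda^{2-\tau}$, and $\tau_*=((\frac52-\eta)\wedge3)\vee(2-\eta)$.}\label{tab}
\end{table}

\begin{remark}
For the factor kernel with $\eta<0$ and $\tau>4-\eta$, the bounds in~\cite{JLM24} place $\E[\Tex]$ between $N^{\gamma(1-\eta)}/\log N$ and $N^{(1-\eta)/(2-\eta)}$. For $\tau=4-\eta$ that paper bounds the density by $\exp(-c\lambda^{-3})$ without deciding the phase. By Theorem~\ref{thm2}(c), the factor kernel has slow extinction along the whole boundary $\tau=\ti$. The densities in the three ranges of $\eta$ are
\[
\exp(-\Theta(\lambda^{-4})),\qquad\exp(-\exp(\Theta(\lambda^{-3}))),\qquad\exp(-\Theta(\lambda^{-1})).
\]
This includes the critical case $\eta=0$, $\tau=4$ of~\cite{JM}.
\end{remark}

\begin{remark}
Table~\ref{tab} recovers the exponents of~\cite{JLM24}. The rows without $\Lg$ are essentially contained in~\cite{JLM19,JLM24}, while in the other rows the order of the density is new. On the line $\tau=4+\eta$ the density for the factor kernel exceeds $\lambda^\xi$ by a power of $\Lg$. The upper bound in~\cite[Proposition~6]{JLM24}, whose derivation disregards borderline logarithms, therefore needs this extra factor there. The exponent is unaffected.
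\end{remark}

\begin{remark}
Slow relaying changes exponents on an open set of parameters. For $\eta=-2$, $\tau=5$ and $\sigma=\frac94$ we get $\rho(\lambda)\asymp\lambda^{23/2}$, whereas the best of the four strategies in~\cite{JLM24} gives $\lambda^{13}$.
\end{remark}

\begin{remark}
For arbitrary kernels and $\eta\ge0$, Remark~\ref{general} below reduces the density to a deterministic integral equation. For arbitrary kernels and $\eta<0$ we identify it as a survival probability but have no explicit formula.
\end{remark}

Section~\ref{seclower} contains the proofs of Theorem~\ref{thm1}(a) and of the lower bounds in Theorem~\ref{thm2}. Section~\ref{secupper} completes Theorem~\ref{thm2}, and Section~\ref{secfast} proves Theorem~\ref{thm1}(b).

\subsubsection*{Notation}
Unless stated otherwise, the positive constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, depend only on $p$, $\eta$ and $\kappa_0$. We write $T_x=T(d(x))$, $r_{xy}=\lambda\wedge\kappa_{xy}$ and $h=(-\eta)\vee0$. For the kernel \eqref{interp} we put $g=d^\sigma$ and $\alpha=\tau-1-\sigma>0$, so that $p(x,y)=\beta d(x)g(y)$ for $x\le y$. The substitution $j=d(x)$ turns $\mathrm dx$ into $(\tau-1)j^{-\tau}\de j$.

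\section{Survival and lower bounds}\label{seclower}

\subsection{Graphical representation and local limit}\label{sectree}

Each vertex has Poisson processes of updates and of recoveries. A pair of vertices tosses an independent coin for each interval between consecutive updates of either member. An \emph{edge} is a pair together with such an interval in which it is connected. During this interval the edge carries a Poisson process of \emph{marks} of rate $\lambda$. An \emph{infection path} moves forward in time, avoids recoveries, and may cross an edge at its marks. The set $X_t$ of infected vertices consists of the endpoints at time $t$ of paths from $X_0$. By self-duality \cite{JLM19}, $I_N(t)$ is the probability that the infection started from one uniformly chosen vertex is alive at time $t$.

The local limit is a tree $\T^x$, with time axis $\mathbb R$, whose root has \emph{type} $x$. A vertex of type $y$ updates at rate $\kappa(y)$ and recovers at rate one. The spells $[b,b')$ of a stationary update process have intensity measure
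\[
\mu_y(\mathrm db\de b')=\kappa(y)^2e^{-\kappa(y)(b'-b)}\one_{b<b'}\de b\de b'.
\]
Independently for each spell $I$ of a vertex of type $x$, take a Poisson process of pairs $(y,I')$ with intensity $p(x,y)\one_{I\cap I'\ne\emptyset}\de y\,\mu_y(\mathrm dI')$. Each pair gives a child of type $y$ that has $I'$ as one of its spells, with Poisson updates outside $I'$. The edge to this child is present, and carries marks, during $I\cap I'$.

For every $t$, the restriction of $\mu_y$ to $\{I'\ni t\}$ is the law of the spell containing $t$. Mecke's formula therefore gives the following rule, where $\T_v$ is the subtree rooted at $v$.
\begin{itemize}
\item[(M)] Marks on edges from the root to children $v$ of type $y$ have intensity $\lambda p(x,y)\de y\de t$. Seen from such a mark at time $t$, the trees $\T^x\setminus\T_v$ and $\T_v$ are independent copies of $\T^x$ and $\T^y$. The other marks of the edge form a Poisson process of rate $\lambda$ on the intersection of the two spells containing $t$.
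\end{itemize}
The same holds at every other vertex. In particular, each vertex sees finitely many marks in bounded time. We also use repeatedly that the infection started from the root at time $t$ is independent of the root's earlier updates and recoveries.

The next lemma is a version of the local convergence proved by Dort and Jacob~\cite{DJ}.

\begin{lemma}\label{local}
Fix $x,t,n$ and keep only the edges with a mark in $[0,t]$. The ball of radius $n$ around vertex $\lceil xN\rceil$, with its marks and recoveries in $[0,t]$, converges in total variation to the corresponding ball in $\T^x$.
\end{lemma}

\begin{proof}
Give each other vertex $j$ a type uniform on $(\frac{j-1}N,\frac jN]$ and explore the ball one vertex at a time. Given the updates of an explored vertex $i$ of type $z$, the unexplored vertices $j$ become its neighbours independently, with probabilities at most $\lambda tp_{ij}$. By \eqref{condp} and monotonicity, $\sum_jp_{ij}\le\cu d(z)$ and $\max_jp_{ij}\le\cu N^{\gamma-1}/z\to0$. Hence the neighbours are asymptotically Poisson in total variation, and with probability tending to one no vertex is met twice. The intensity of their types, spells and marks converges pointwise to that in the tree. Its total mass converges by dominated convergence, because $Np_{ij}\le p(z,y)$ when $j$ has type $y$. Scheff\'e's lemma completes the step, and the limiting ball is finite.
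\end{proof}

Start the infection from the root of $\T^x$ at time zero. Let $q_n(x)$ be the probability that it reaches generation $n$. We say that it \emph{survives} if it reaches every generation, and we define
\[
q(x)=\lim_{n\to\infty}q_n(x),\qquad\rho=\rho(\lambda)=\int_0^1q(x)\de x.
\]
Count the root's first spell from time zero. A spell of the root \emph{fails} if the infection started from the root at its beginning leaves the root healthy at its end. Spells fail independently with a probability $f(x)>0$. After the first failure the root is never infected again, since all its later neighbours are new.

Splitting a path at its last passage through the edge above $v$ shows that the infection in $\T_v$ is a finite union of infections confined to $\T_v$. So each vertex is infected only during a bounded period and infects finitely many children. Consequently, an infection that does not survive involves finitely many vertices and a bounded time. An infection that survives has a surviving confined infection in the subtree of some child of the root.

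\subsection{Metastability}

In this subsection constants may depend on $\lambda$.

\begin{lemma}\label{growth}
Let the root have any type distribution. Almost surely on survival, $\sup_t|X_t|=\infty$. If survival has positive probability, then also $\sup_t\E|X_t|=\infty$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a stopping time with $K=\sup_t\E[|X_t|\one_{t<\zeta}]<\infty$. We show that there is almost surely no survival on $\{\zeta=\infty\}$. The two claims follow by taking $\zeta=\inf\{t\colon|X_t|>m\}$ and $\zeta=\infty$.

Count events in $(n,n+1]$ before $\zeta$. Let $A_n$ be the number of recoveries of infected vertices and $B_n$ the number of marks between two infected vertices. A forest has fewer edges than vertices, so $\E A_n\le K$ and $\E B_n\le\lambda K$. On $\{\zeta=\infty\}$ at most $A_n+|X_{n+1}|$ infections occur in $(n,n+1]$. Thus the number $W_n$ of marks and recoveries involving an infected vertex is at most $2A_n+B_n+|X_{n+1}|$. On this event all $W_n$ are finite, and Fatou's lemma gives a random integer $k$ with $|X_n|+W_n<k$ infinitely often.

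Call $t\in k^{-1}\mathbb N$ \emph{quiet} if $|X_t|\le k$ and no mark in $(t,t+1/k]$ touches the set $X_t$. By the pigeonhole principle there are infinitely many quiet times. Now fix $k$ and condition on the tree, all marks, and the recoveries up to $t$. If $t$ is quiet, the infection dies by time $t+1/k$ with probability at least $(1-e^{-1/k})^k$. By L\'evy's zero--one law it dies in finite time, and hence after finitely many infections.
\end{proof}

For static configuration models, results of the following kind appear in~\cite{MVY}; see also~\cite{JLMo}.

\begin{proposition}\label{meta}
If $\rho(\lambda)>0$, then $\P(\Tex\ge e^{\eps N})\to1$ for some $\eps>0$, and $\rho(\lambda)$ is the metastable density.
\end{proposition}

\begin{proof}
Duality, Lemma~\ref{local} and the finiteness of non-surviving infections give $\limsup I_N(t_N)\le\rho$ whenever $t_N\to\infty$.

For the lower bounds, fix $s\ge0$ and cut $[s,\infty)$ into \emph{cycles}. Each consists of a seeding period of length one followed by a growth period of length $t$. A vertex $j>N/2$ is \emph{receptive} in a cycle if it updates in both the first and the last third of the seeding period. This has probability bounded below, uniformly in $t$.

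Condition on the history up to $s$, on all updates, and on everything in the growth periods. This reveals no recoveries in the seeding periods, and no coins or marks at a receptive vertex in the middle thirds. So pairs containing a receptive vertex independently have a mark in the middle third, with probability at least $(1-e^{-\lambda/3})\cl/N$. After independent thinning we may take this probability to be exactly $c'/N$, with $c'\le\frac12$. Call such pairs \emph{linked}, and put $K=100/c'$.

\emph{Step 1: good cycles.} Consider families of vertex sets $B_j\ni j$, indexed by some of the receptive vertices, such that $|B_j|\le m$ and each vertex lies in at most $m$ of the sets. Let $Y_j$ be the set infected at the end of the growth period by paths inside $B_j$ that start from $j$ at its beginning. Let $\Phi$ be the maximum of $\sum_j|Y_j|$ over these families. The cycle is \emph{good} if $\Phi\ge KN$.

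By (M) and $p\ge\cl$, the assumption $\rho>0$ implies $q(x)>0$ for all $x$. By Lemma~\ref{growth} we can therefore make $\int_{1/2}^1\E_x|X_t|\de x$ as large as we like. In the graph of edges marked in the growth period, let $B_j$ be the ball of radius $n$ around $j$, for each receptive $j$ whose ball of radius $2n$ has at most $m$ vertices. This family is admissible, and receptiveness is independent of the growth period. By Lemma~\ref{local} we can fix $t$, then $n$, then $m$, so that $\E\Phi\ge2KN$ for large $N$.

Changing the clocks of one vertex, and the coins and marks of pairs containing it, changes $\Phi$ by at most $m^2$. McDiarmid's inequality and a union bound show that the first $e^{cN}$ cycles are good with probability tending to one.

\emph{Step 2: doubling.} Goodness is determined by the conditioning above. Suppose a good cycle starts with a set $S$ of $k\le\eps_0N$ infected vertices, and fix a maximising family. We treat the vertices $i\in S$ in turn. An index $j\notin S$ is \emph{available} if it has not been selected and $Y_j$ is disjoint from the sets collected so far. If $i$ is linked to exactly one available $j$, we select $j$. If moreover neither $i$ nor $j$ recovers in the seeding period, we collect $Y_j$. All collected vertices are infected at the end of the cycle.

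At most $2k+m^2k$ indices are unavailable. For small $\eps_0$ the available sets therefore have total size at least $KN/2$. Each $i$ thus contributes at most $m$ vertices, with conditional mean at least $e^{-2}\frac{c'}{2N}\frac{KN}2\ge3$. By Azuma's inequality we collect at least $2k$ vertices, except with probability $e^{-k/(2m^2)}$.

Iterate this, keeping at most $\eps_0N$ vertices. Given that the cycles are good, an infection with $|X_s|\ge k$ lasts beyond $e^{\eps N}$ with conditional probability at least $1-Ce^{-ck}-o(1)$, where $\eps>0$ does not depend on $k$ or $s$. Taking $s=0$ and $k$ large proves the first assertion.

\emph{Step 3: one initial vertex.} Fix $k$ and $\delta>0$. By Lemmas~\ref{local} and~\ref{growth} there is a finite set of times $s$ such that, for large $N$, the infection started from a uniform vertex has $|X_s|\ge k$ at one of them with probability at least $\rho-\delta$. Decompose according to the first such $s$ and apply Steps 1 and 2. This gives $\liminf I_N(e^{\eps N})\ge\rho-\delta-Ce^{-ck}$, and $I_N$ is nonincreasing.
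\end{proof}

\subsection{Local survival}

From now on $\lambda$ is small. For a large constant $M$, call a type $x$ \emph{strong} if $\eta\ge0$ and $T_x\ge M$, or if $\eta<0$ and $d(x)\ge Mk_0$. Colour the children in the tree red or blue by fair coins.

We treat two situations together. In the first, the \emph{centre} is the root of $\T^x$ and the \emph{helpers} are its red children with types in $[\frac12,1]$. In the second, the centre is vertex $1$ of a large network, $x=1/N$, and the helpers are the vertices $j>N/2$. The infection starts at the centre and uses only edges between the centre and helpers.

\begin{proposition}\label{star}
There are $c_0,M>0$ such that, for strong $x$, the time $t_0=c_0T_x$ is at least $1/\kappa(x)$, and at each $t\in[t_0,2t_0]$ the centre is infected with probability at least $\frac12$.
\end{proposition}

The estimate for short spells follows~\cite[Proposition~2]{JLM24}. The one for long spells is a variant of the block arguments in~\cite{MVY,JLM22}.

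\begin{proof}
Write $A=\lambda^2d(x)$ and $\kappa=\kappa(x)$. Let $\psi(\ell)$ be the probability that the centre, alone infected at the start of a spell, is healthy $\ell$ time units later, given that it does not update meanwhile. Every count $Z$ of helpers below is Poisson or a sum of independent indicators, so
\begin{equation}\label{pgf}
\E z^Z\le e^{-(1-z)\E Z}\quad(0\le z\le1),\qquad\E\tfrac1{1+Z}\le\tfrac1{\E Z}.
\end{equation}

Let $\ell\le3$, and suppose that the centre's first and last recoveries are at $s$ and $\ell-s'$. Consider the helpers that are attached at time zero, neither update nor recover in $[0,3]$, and have marks in both $(0,s)$ and $(\ell-s',\ell)$. Their mean number is at least $cAss'$, and one of them suffices. Separating the case of a single recovery gives
\[
\psi(\ell)\le\int_0^\ell e^{-cAs(\ell-s)}\de s+\iint_{s+s'\le\ell}e^{-cAss'}\de s\de s'.
\]
Using $\int_0^\infty e^{-s}(1+us)^{-1}\de s\le1/\varphi(u)$, we obtain
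\[
\int_0^3\kappa e^{-\kappa\ell}\psi(\ell)\de\ell\lesssim\kappa\iint_{(0,\infty)^2}e^{-(1+\kappa)(s+s')-cAss'}\de s\de s'\lesssim\frac\kappa A\log\Big(1+\frac A{(1+\kappa)^2}\Big)\lesssim\frac1{\kappa T_x}.
\]
For $\eta<0$ the last step uses that $\kappa\log(1+d(x))$ is bounded.

For $\ell>3$, cut $[0,\ell]$ into $n=\lfloor\ell\rfloor$ equal blocks $B_0,\dots,B_{n-1}$ and split the helpers evenly into three classes. For $i\le n-2$, an \emph{$i$-bridge} is a helper of class $i\bmod3$ that
\begin{itemize}
\item updates in $B_{i-1}$ (if $i\ge1$),
\item is attached throughout $B_i\cup B_{i+1}$, without updating or recovering there, and
\item has exactly one mark in each of $B_i$ and $B_{i+1}$.
\end{itemize}
The bridges for different $i$ are independent. Their mean number is at least $cA$ for each $i$, and their marks are independent and uniform. We use only the transmissions along bridges. Let $m_i$ be the fraction of $B_i$ in which the centre is then infected. Given the centre's history up to the end of $B_i$, the number $Z$ of $i$-bridges infected at their first mark has mean at least $cAm_i$.

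Let the centre have $R$ recoveries in $B_{i+1}$. These and the $Z$ return marks cut the block into $Z+R+1$ exchangeable spacings. The centre can be healthy only in the first spacing and in those following a recovery. Their total relative length is distributed as the $(R+1)$-st smallest of $Z+R$ uniform variables, understood as $1$ if $Z=0$. It exceeds $\frac12$ with probability
\[
\P\big({\rm Bin}(Z+R,\tfrac12)\le R\big)\le2^R(\tfrac34)^{Z+R}.
\]
The centre is healthy at the end of the block with probability at most $(R+1)/(Z+1)$. By \eqref{pgf}, these two bounds have conditional expectations at most $Ce^{-cAm_i}$ and $C/(Am_i)$. Also $\E e^{-cAm_0}\le C/A$, because the centre stays infected for an exponential time at the start. Hence $\psi(\ell)\lesssim1/A+\ell e^{-cA}$.

For strong $x$ and large $M$ we have $e^{-cA}/\kappa\lesssim1/A\lesssim1/(\kappa T_x)$. Altogether,
\[
\bar f:=\int_0^\infty\kappa e^{-\kappa\ell}\psi(\ell)\de\ell\le\frac C{\kappa T_x}.
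\]
On average $1+\kappa t$ spells start by time $t$. The age of the current spell has density $\kappa e^{-\kappa\ell}$ on $[0,t)$ and an atom of mass $e^{-\kappa t}$. So the centre is healthy at time $t$ with probability at most $(2+\kappa t)\bar f+e^{-\kappa t}$. Choose $c_0$ small, and then $M$ so large that $\kappa t_0\ge1$.
\end{proof}

\subsection{Spreading}

\begin{proposition}\label{spread}
For all $x$ and $n$,
\begin{equation}\label{L1}
q_{n+1}(x)\gtrsim1\wedge\lambda\int_0^1p(x,y)q_n(y)\de y.
\end{equation}
If $x$ is strong or $\eta\ge0$, then
\begin{equation}\label{L2}
q_{n+1}(x)\gtrsim1\wedge T_x\int_0^1r_{xy}\,p(x,y)q_n(y)\de y.
\end{equation}
If $x$ is strong and $\eta\le-1$, then
\begin{equation}\label{L3}
q_{n+2}(x)\gtrsim1\wedge\lambda^2T_x\int_{\{\lambda^2\le\kappa(y)\le2\lambda^2\}}p(x,y)\Big(1\wedge\int_0^1p(y,z)q_n(z)\de z\Big)\de y.
\end{equation}
\end{proposition}

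\begin{proof}
Condition on the root's clocks and on its red children. Suppose that these make the root infected during a set $J$ of times, with $|J\cap I|\le\ell$ for each of its spells $I$. The blue children that receive a mark in $J$ form a Poisson process. Its intensity at type $y$ is
\[
\frac{p(x,y)}2\sum_I\int\big(1-e^{-\lambda|J\cap I\cap I'|}\big)\mu_y(\mathrm dI')\ge\frac{p(x,y)}2\,\frac{\lambda|J|}{1+\lambda(\ell\wedge2/\kappa(y))}.
\]
Here we used $1-e^{-u}\ge u/(1+u)$ and Jensen's inequality, as the spell containing a given time has mean length $2/\kappa(y)$. Each such child starts an independent infection in its subtree. So generation $n+1$ is reached with conditional probability at least a constant times
\begin{equation}\label{J}
1\wedge|J|\int_0^1\big(\lambda\wedge(\ell^{-1}+\kappa(y))\big)p(x,y)q_n(y)\de y.
\end{equation}
With probability $e^{-1}$ we may take $J=[0,1]$. This gives \eqref{L1}, and also \eqref{L2} when $\eta\ge0$ and $T_x<M$.

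For strong $x$, let $J$ be the set of times in $[t_0,2t_0]$ at which the root is infected in Proposition~\ref{star} and lies in a spell of length at most $8/\kappa(x)$. Then $\E|J|\ge t_0/4$. With probability at least $\frac1{16}$ we have $|J|\ge t_0/8$ and at most $16\kappa(x)t_0$ updates of the root in $[t_0,2t_0]$. Now \eqref{J} gives \eqref{L2}.

For \eqref{L3} we stay on this event and note that $\kappa(x)\le\lambda^2$. Cut $[t_0,2t_0]$ into equal windows of length between $2^{-10}\lambda^{-2}$ and $2^{-9}\lambda^{-2}$. The windows containing an update of the root have total length at most $t_0/32$. Hence at least $c\lambda^2t_0$ windows contain no update and have at least a fraction $\frac1{32}$ in $J$.

For each such window take the blue children with $\lambda^2\le\kappa(y)\le2\lambda^2$ whose spell $I'$ covers the window and ends within one window length after it. These sets of children are disjoint, and each has intensity at least $cp(x,y)\de y$. For such a child, count the integers $i$ for which it gets a mark in the part of $J\cap[i,i+1]$ inside the window and does not recover in $[i,i+2]$. For one parity of $i$ this count is a sum of independent indicators with mean at least $c/\lambda$. So with probability at least $\frac12$ the child is infected during a set $J'$ with $|J'|\ge c/\lambda$, chosen independently of its own children. Apply \eqref{J} to the child with $\ell=|J'|$.
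\end{proof}

\subsection{Slow extinction and optimal strategies}\label{secstrat}

\begin{proof}[Proof of Theorem~\ref{thm1}(a)]
Fix a small $\lambda$. Since $\theta_x$ is bounded on the types that are not strong, \eqref{L1} and \eqref{L2} give $c_\lambda\in(0,1)$ such that for all $x$,
\[
q_{n+1}(x)\ge c_\lambda\Big(1\wedge\theta_x\int_0^1(1\wedge\kappa_{xy})p(x,y)q_n(y)\de y\Big).
\]
For small $a$ the restriction of $H$ to $[a,1]$ has norm at least $1/c_\lambda$. Its kernel is continuous, positive and symmetric, so the norm is an eigenvalue with a continuous positive eigenfunction $v$. Normalise $v$ so that $\sqrt{\theta_x}\,v(x)\le c_\lambda$. By induction from $q_0=1$ we get $q_n(x)\ge\sqrt{\theta_x}\,v(x)$ on $[a,1]$. Thus $\rho(\lambda)>0$ for all small $\lambda$, and by monotonicity for all $\lambda$. Apply Proposition~\ref{meta}.
\end{proof}

We now turn to the kernel \eqref{interp} and collect some elementary facts. For $\eta<0$,
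\[
\Rd(k)=\lambda^3k^{2+h-\alpha}\wedge\lambda^2k^{2-\alpha},\qquad\Ri(k)=\lambda^4G(k)k^{4+h-\tau},
\]
and for $\eta\ge0$ we use $\varphi(u)\asymp1+u/\log(2+u)$. Up to logarithms, every term that occurs is $\lambda^uk^v$ with $u>0$. Terms with $v\le0$ are negligible and the others grow like a power. Hence, for $R\in\{\Rd,\Ri\}$ and any fixed $C$,
\begin{equation}\label{reg}
R(j)\lesssim(j/k)^cR(k)+\lambda^c\qquad\text{for }k_0\le j\le k\le\lambda^{-C}.
\end{equation}
In case (b) of Theorem~\ref{thm2} we have $\lambda^{-1}\le k_\lambda\le\lambda^{-C}$. For $\eta<0$ this case splits into three regimes.
\begin{itemize}[leftmargin=*]
\item The \emph{quick} regime: $\alpha\le\frac12$, so that $\lambda k_\lambda^{1-\alpha}=1$.
\item The \emph{local} regime: $\alpha>\frac12$ and $\Rd(k_0)\vee\Ri(k_0)\to\infty$, even when a logarithmic $G$ is replaced by $1$. Here $k_\lambda=k_0$.
\item The \emph{delayed} regime: $\Rd(k_0)\vee\Ri(k_0)\lesssim\lambda^c$. Here $k_\lambda\ge\lambda^{-2-c}$ and
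\begin{equation}\label{delayed}
\alpha>1\wedge(h+\tfrac12),\qquad\tau>2+h.
\end{equation}
\end{itemize}
These are exhaustive, since $\lambda^uk_0^v=\lambda^{u-2v}\Lg^v$, and $u=2v$ forces $v>0$.

In case (c) we have $\sigma\le1+h$, with equality exactly when $\td=\ti$. For $\eta<0$ this gives $\alpha\ge2$, so \eqref{delayed} holds again. If $\td<\ti$, then $\nu<h-1$ for $\eta<0$ and $\nu<0$ for $\eta\ge0$, so $G$ does not depend on $k$. Put
\[
\Lambda(k)=\int_1^kT(j)j^{2-\tau}\de j,\qquad\Xi(k)=\begin{cases}\lambda^2G\Lambda(k)&\text{if }\td<\ti,\\ \lambda^2\Lambda(k)^2&\text{if }\td=\ti,\ \eta\ge0,\\ \Lambda(k)^2&\text{if }\td=\ti,\ \eta<0.\end{cases}
\]
For $\log k\gg\Lg$, the order of $\Lambda(k)$ in the three ranges of $\eta$ is $\lambda^2\log k$, $1+\lambda^2\log\log k$ and $\log k$. For a constant $u>0$ let $k^{(u)}$ solve $\Xi(k)=u$. Then $\log k^{(u)}$, or $\log\log k^{(u)}$ when $0\le\eta<\frac12$, has the order displayed in Theorem~\ref{thm2}(c). Moreover $\Lambda(\lambda^{-C})=o(\Lambda(k^{(u)}))$ for every $C$.

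\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm2}]
We use a set $Z$ of \emph{star} types, strong if $\eta<0$, and a set $Y$ of \emph{relay} types of smaller degree. Proposition~\ref{spread} gives, for $x\in Z$,
\begin{equation}\label{two}
q_{n+2}(x)\gtrsim1\wedge T_xd(x)\int_Y\omega_1g\,\Big(1\wedge\omega_2g\int_Zd\,q_n\Big)\de y
\end{equation}
for each of the following choices:
\begin{itemize}
\item[(R1)] $Y=\{d\le\lambda^{-c}\}$ with $c$ small, and $\omega_1=\omega_2=\lambda$;
\item[(R2)] $\eta\le-1$, $Y=\{\lambda^2\le\kappa\le2\lambda^2\}$, $\omega_1=\lambda^2$ and $\omega_2=1$;
\item[(R3)] $Y$ any set of types for which \eqref{L2} holds, $\omega_1=r(d)$ and $\omega_2=r(d)T(d)$.
\end{itemize}
Write $\Omega=\int_Y\omega_1\omega_2g^2$. Choice (R1) has $\Omega\gtrsim\lambda^2$, and $\Omega\gtrsim\lambda^2\Lg$ if $\nu=0$. Choice (R2) has $\Omega\asymp\lambda^{2+2\nu/\eta}$.

\emph{Case (b).} Let $k=M_1k_\lambda$ with $M_1$ a large constant, and $Z=\{k\le d\le2k\}$. It suffices to show $q\gtrsim1$ on $Z$, for then \eqref{L1} gives $\rho\gtrsim\lambda k^{2-\tau}$. Put $z_n=\inf_Zq_n$.

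In the quick regime \eqref{L1} gives $z_{n+1}\gtrsim1\wedge M_1^{1-\alpha}z_n$, which suffices for large $M_1$. Otherwise \eqref{L2} gives $z_{n+1}\gtrsim1\wedge\Rd(k)z_n$, which suffices if $\Rd(k)$ exceeds some constant $C_1$. So suppose $\Rd(k)\le C_1$. By \eqref{reg} we can then make $\Ri(k)$ as large as we like through $M_1$.

For all three choices of relays, $\omega_2g\int_Zd\lesssim\Rd(k)\le C_1$. Hence \eqref{two} yields
\[
z_{n+2}\gtrsim1\wedge\Omega\,T(k)k^{3-\tau}z_n,
\]
and it is enough to find relays with $\Omega\gtrsim\lambda^2G(k)$. Choices (R1) and (R2) achieve this unless $-1<\eta<0$ and $\nu=h-1$. In that case (R1) still suffices in the local regime. In the delayed regime put $k_1=Mk_0\vee\lambda^{-1/h}$. If $k\le2k_1$, then $G(k)$ is bounded and (R1) suffices. Otherwise (R3) with $Y=\{k_1\le d\le k\}$ has $\Omega\asymp\lambda^2\log(k/k_1)\asymp\lambda^2G(k)$.

\emph{Case (c).} Let $k=k^{(u)}$ and $Z'=\{\lambda^{-C}\le d\le k\}$, with $C$ large. If $\td<\ti$, take $Z=Z'$ and relays (R1) or (R2) with $\Omega\gtrsim\lambda^2G$. If $\td=\ti$, split $Z'$ into two intervals $Y$ and $Z$ with equal $\int T(d)d^2$, and use (R3). On $Y$ the function $\omega_1\omega_2g^2$ then equals $\lambda^2T(d)d^2$ if $\eta\ge0$, and $T(d)d^2$ if $\eta<0$.

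In all cases $\Omega\int_ZT(d)d^2\gtrsim u$. Insert $q_n\ge k^{-C'}T(d)d$ on $Z$ into \eqref{two}. For large $C'$ neither truncation at $1$ matters, and for large $u$ we recover the same bound for $q_{n+2}$. Hence $\rho\ge k^{-C''}$.

In both cases $\rho(\lambda)>0$ for small $\lambda$. Monotonicity and Proposition~\ref{meta} give slow extinction.
\end{proof}

\section{Upper bounds}\label{secupper}

\begin{proof}[Proof of Theorem~\ref{thm2}(a)]
For $x\le y$ we have $H(x,y)\lesssim x^{-A}y^{-B}$, where $A=\gamma(\ti-1)/2<\frac12$ and $A+B=\gamma(\td-1)\le1$. So $H(x,y)\lesssim x^{-A}y^{A-1}$, and the Schur test with the function $x^{-1/2}$ applies.
\end{proof}

\subsection{One-step inequalities}

In this subsection the kernel is arbitrary. For $\kappa>0$ and a function $A\ge0$, put
\[
F(\kappa,A)=\int_0^\infty\kappa e^{-\kappa\ell}\int_0^{\ell\wedge1}e^{-(2+A(\ell))s}\de s\de\ell.
\]
Then
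\begin{equation}\label{F}
F(\kappa,A)\gtrsim\begin{cases}1/(1+A_0)&\text{if }\kappa\le\kappa_0\text{ and }A(\ell)\le A_0,\\ 1/\big(\kappa\varphi(A_0/\kappa^2)\big)&\text{if }\kappa\ge\kappa_0\text{ and }A(\ell)\le A_0\ell.\end{cases}
\end{equation}
For the first bound restrict to $\ell\ge1$. For the second restrict to $\ell\le(1\wedge\kappa_0)/\kappa$, where the inner integral is at least $c\ell/(1+A_0\ell^2)$.

\begin{lemma}\label{fail}
The failure probability satisfies $f(x)\ge F(\kappa(x),A)$, where
\[
A(\ell)=C\lambda^2\int_0^1p(x,y)\min\{\ell,1/\kappa(y),d(y)\}\de y.
\]
\end{lemma}

\begin{proof}
Condition on the spell being $[0,\ell)$, with last recovery at $\ell-s$. A mark in $(\ell-s,\ell)$ can reinfect the root only if two things happen. Its edge must have an earlier mark after time zero, and the child must have seen a mark since its own last recovery. By (M), the first event has probability at most $\lambda(\ell\wedge1/\kappa(y))$, and the second at most $\lambda(1+\cu d(y))$. The number of children with such a mark is Poisson with mean at most $sA(\ell)$. If there are none, the spell fails.
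\end{proof}

Let $Q(x)\ge q(x)$ be the survival probability when the root is kept infected up to its first update. As in~\cite{JLM24}, put $\pi(x)=\int_0^1p(x,y)\kappa_{xy}^{-1}\de y$. Finally let
\[
u_{xy}=Q(y)\wedge(1+\lambda/\kappa_{xy})q(y).
\]

\begin{proposition}\label{onestep}
For all $x$,
\begin{equation}\label{U1}
Q(x)\le\frac2{\kappa(x)f(x)}\int_0^1p(x,y)\big(r_{xy}Q(y)\wedge\lambda q(y)\big)\de y.
\end{equation}
If $\lambda^2\pi\le\frac14$ on $(b,1]$, then
\begin{gather}
q(x)\le2\lambda\int_0^1p(x,y)u_{xy}\de y\qquad\text{for }x>b,\label{U2}\\
\rho\le4\cu\lambda\Big(\int_0^bd\,Q+\int_b^1d\,q\Big).\label{U3}
\end{gather}
\end{proposition}

\begin{proof}
Consider a mark at time $t$ as in (M). The probability that an infection confined to $\T_v$ survives, when started at this mark or at a later mark of the same edge, is at most $u_{xy}$. Indeed, all these marks precede the next update of $v$, which gives the bound $Q(y)$. A union bound gives $q(y)+\int_0^\infty\lambda e^{-\kappa_{xy}s}q(y)\de s$.

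For \eqref{U1}, consider a spell of the root starting at time zero. The edges to children of type $y$ that have a mark in it have intensity
\begin{equation}\label{first}
p(x,y)\int_0^\infty\lambda e^{-\kappa(x)t}\,\E e^{-\lambda(t\wedge E)}\de t=\frac{p(x,y)}{\kappa(x)}\,\frac{\lambda\kappa_{xy}}{\lambda+\kappa_{xy}},
\end{equation}
where $t$ is the time of the first mark and $E$ is exponential with rate $\kappa(y)$. Multiply by $u_{xy}$ and integrate over $y$. The expected number of spells that the root starts infected is $1+1/f(x)$, so Wald's identity gives \eqref{U1}.

For \eqref{U2}, let $\chi(x)\le1/(\kappa(x)f(x))$ be the expected total time for which the root is infected. When the root first infects a child $v$, it is infected by a path that avoids $\T_v$. By (M), such first transmissions have intensity at most $\chi(x)\lambda p(x,y)\de y$. Hence $q(x)\le\chi(x)\lambda\int p(x,y)u_{xy}\de y$. Every reinfection of the root uses a later mark of one of these edges. So $\chi(x)\le1+\chi(x)\lambda^2\pi(x)$, and thus $\chi(x)\le2$.

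For \eqref{U3}, survival requires a mark at the root, before its first recovery, from which the infection survives. Splitting paths at their last passage through that edge, some infection confined to one side of the edge must survive. By (M),
\[
q(x)\le\lambda\int_0^1p(x,y)(u_{xy}+u_{yx})\de y.
\]
Integrating over $x$ gives $\rho\le2\cu\lambda\big(\int_0^bd\,Q+\int_b^1d\,q\big)+2\int_b^1\lambda^2\pi q$, and the last term is at most $\rho/2$.
\end{proof}

\begin{remark}\label{general}
For $\eta\ge0$, Lemma~\ref{fail} and \eqref{F} give $1/(\kappa(x)f(x))\lesssim T_x$. Let $\zeta_u$ be the integral of the largest solution of $v(x)=1\wedge u\lambda T_x\int p(x,y)v(y)\de y$. Then \eqref{L2} and \eqref{U1} show that $c\,\zeta_c\le\rho\le\zeta_C$ for every kernel.
\end{remark}

\subsection{Upper bound by Gronwall's lemma}

For the rest of this section the kernel is \eqref{interp}.

\begin{lemma}\label{gron}
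Let $u,\mathsf t,\mathsf r\ge0$ be bounded on $[a,b]\subset(0,1]$, let $U,B_0\ge0$, and suppose
\[
u(x)\le\mathsf t(x)\Big(\mathsf r(x)g(x)U+d(x)\Big(B_0U+\int_x^b\mathsf rgu\Big)\Big).
\]
Put $\delta_1=\int_a^b\mathsf t\mathsf rgd$ and $\delta_2=\int_a^b\mathsf t(x)d(x)^2\big(B_0+\int_x^b\mathsf t\mathsf r^2g^2\big)\de x$. If $\delta_1\le1$, then $\int_a^bd\,u\le(\delta_1+e\delta_2)U$.
\end{lemma}

\begin{proof}
The function $V(x)=B_0U+\int_x^b\mathsf rgu$ satisfies $V(x)\le U(B_0+\int_x^b\mathsf t\mathsf r^2g^2)+\int_x^b\mathsf t\mathsf rgd\,V$. Gronwall's lemma gives $V(x)\le eU(B_0+\int_x^b\mathsf t\mathsf r^2g^2)$. Insert this into the hypothesis.
\end{proof}

Assume in this subsection that either $\eta\ge0$, or $\eta<0$ and \eqref{delayed} holds. If $\eta\ge0$, put $m=1$, $\bar T=T$ and $w=0$. If $\eta<0$, put
\[
m=\eps\lambda^{-2/(1\vee h)},\qquad\bar T(j)=(1+\lambda^2j)j^h,\qquad w(j)=\lambda^2\wedge j^{-h},
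\]
with a small constant $\eps$ fixed in the next proof. Define
\begin{gather*}
B(j)=\int_1^j\big(w(i)+T(i)r(i)^2\big)i^{\nu-1}\de i,\\
D_1(k)=\int_m^k\bar T(j)r(j)j^{-\alpha}\de j,\qquad D_2(k)=\int_m^k\bar T(j)B(j)j^{2-\tau}\de j.
\end{gather*}

\begin{proposition}\label{upper}
There is $c>0$ such that $k\ge m$ and $D_1(k)+D_2(k)\le c$ imply $\rho\lesssim\lambda k^{2-\tau}$.
\end{proposition}

\begin{proof}
Define $a$ and $b$ by $d(a)=k$ and $d(b)=m$, and put $U=\int_0^bd\,Q$. We claim that
\begin{equation}\label{claims}
\frac1{\kappa f}\lesssim\bar T(d),\qquad\lambda^2\pi\le\tfrac14\text{ on }(b,1],\qquad\int_b^1gq\lesssim\lambda U\int_b^1g^2,\qquad\int_b^1d\,q\le U.
\end{equation}
For $\eta\ge0$ we have $b=1$, and the first claim was noted in Remark~\ref{general}.

Let $\eta<0$. By \eqref{delayed} we have $\alpha>1\wedge h$ and $\gamma(1+h)<1$, and direct integration gives
\[
\int_0^1p(x,y)d(y)^{1\wedge h}\de y\lesssim d(x),\qquad\pi(x)\lesssim d(x)^{1\vee h}.
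\]
With Lemma~\ref{fail} and \eqref{F}, this proves the first two claims for small $\eps$. Put $\mathsf r=\lambda+\lambda^2/\kappa$. For $x>b$, inequality \eqref{U2} gives
\begin{equation}\label{weak}
q(x)\le2\beta\lambda g(x)U+2\int_b^1\mathsf r(x\vee y)p(x,y)q(y)\de y.
\end{equation}
So Lemma~\ref{gron} applies on $(b,1]$ with $\mathsf t=2\beta$, $B_0=0$, and $U+\int_b^1d\,q$ in place of $U$. Since $\alpha>\frac12$ and $1+h-\alpha<1\vee h$,
\[
\omega:=\max_{1\le j\le m}(\lambda+\lambda^2j^h)j^{1-\alpha}\lesssim\lambda^c.
\]
A monomial on $\{1\le i\le j\le m\}$ is maximal at a corner. Hence $\delta_1\lesssim\Lg\omega$ and $\delta_2\lesssim\Lg^2(\omega^2+\lambda^2m^{3-\tau})$, and both tend to zero. This proves the fourth claim. The squared Hilbert--Schmidt norm of the integral operator in \eqref{weak} is of order $\delta_2$. Thus $\|q\|\lesssim\lambda U\|g\|$ in $L^2(b,1)$, which gives the third claim.

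Now use \eqref{U1} for $x\in[a,b]$, with the bound $r_{xy}Q(y)$ for $y\le b$ and $\lambda q(y)$ for $y>b$. By \eqref{claims}, the function $Q$ satisfies the hypothesis of Lemma~\ref{gron} with $\mathsf t=C\bar T(d)$, $\mathsf r=r(d)$ and $B_0=\lambda^2\int_b^1g^2$. We have $\lambda^2\lesssim w$ below $m$ and $\bar Tr^2\lesssim w+Tr^2$ above $m$, so $\delta_1\lesssim D_1(k)$ and $\delta_2\lesssim D_2(k)$. For small $c$ we get $\int_a^bd\,Q\le U/2$. Hence $U\le2\int_0^ad\lesssim k^{2-\tau}$, and \eqref{U3} finishes the proof.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm2}(b), for $\eta\ge0$ and in the delayed regime]
We first show that
\begin{equation}\label{B}
B(j)\lesssim\lambda^2G(j)+\bar T(j)r(j)^2j^\nu\qquad\text{for }k_0\le j\le\lambda^{-C},
\end{equation}
and that the same holds with an extra factor $\Lg$ for $m\le j<k_0$.

For $\eta\ge0$ write $T\asymp1+T_1$ with $T_1(i)=\lambda^2i^{1-2\eta}/\log(2+\lambda^2i^{1-2\eta})$. The integral of $i^{\nu-1}$ is $O(G+j^\nu)$. That of $T_1(i)i^{\nu-1}$ is $O(T_1(j)j^\nu)$ if $\nu+1-2\eta>0$, and $O(\lambda^2\Lg)$ otherwise.

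For $\eta<0$ we have $T(i)r(i)^2=\lambda^4i^{1+h}\wedge\lambda^2i^{1-h}$. The contribution of this term to $B(j)$ is at most of order
\[
\lambda^2\ \text{ if }\nu<h-1,\qquad\lambda^2\log(e+\lambda j^h)\lesssim\lambda^2G(j)\ \text{ if }\nu=h-1,\qquad T(j)r(j)^2j^\nu\ \text{ if }\nu>h-1.
\]
The contribution of $w$ is at most of order
\begin{itemize}
\item $\lambda^2G$ if $\nu<0$, or if $h\ge1$ and $0\le\nu<h$;
\item $\lambda^2\Lg j^\nu$ if $h<1$ and $\nu\ge0$, where $T(j)r(j)^2\ge\lambda^{2-c}$ for $j\ge m$;
\item $\Lg j^{\nu-h}$ if $\nu\ge h\ge1$, where $\bar T(j)r(j)^2=(1+\lambda^2j)j^{-h}$ for $j\ge m$.
\end{itemize}
This proves \eqref{B}.

If $\eta<0$, the range $[m,k_0]$ contributes $o(1)$ to $D_1$ and $D_2$. To see this, it suffices to check that $\bar Trj^{1-\alpha}$ and $\lambda^2G\bar Tj^{3-\tau}$ are $O(\lambda^c)$ there. For $j\ge\eps\lambda^{-2}$ they are within a power of $\Lg$ of $\Rd(k_0)$ and $\Ri(k_0)$. Smaller $j$ occur only if $h>1$, and then $\alpha>1$ and $\tau>3$. On that range the two expressions are comparable to monomials, whose values at $m$ are of order $m^{1-\alpha}$ and $Gm^{3-\tau}\lesssim\Lg m^{3-\tau}+m^{2-2\alpha}$.

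Take $k=k_\lambda/M_1$. By \eqref{B} and \eqref{reg},
\[
D_1(k)+D_2(k)\lesssim o(1)+\int_{k_0}^k\big(\Rd+\Rd^2+\Ri\big)(j)\frac{\mathrm dj}j\lesssim o(1)+M_1^{-c}.
\]
For large $M_1$, Proposition~\ref{upper} applies.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm2}(c)]
Take $k=k^{(u)}$. We have $D_2(k)\le(\Lambda(k)+o(1))B(k)$. If $\td<\ti$, the integrals defining $D_1$ and $B$ converge at infinity, with $D_1=o(1)$ and $B\lesssim\lambda^2G$. If $\td=\ti$ and $\eta\ge0$, then $D_1=\lambda\Lambda$ and $B=\lambda^2\Lambda$. If $\td=\ti$ and $\eta<0$, then $\alpha=2$ and $\nu=h-1$, so both $D_1$ and $B$ are at most $\Lambda+o(1)$. In all cases $D_1+D_2\lesssim\sqrt u+u+o(1)$. For small $u$, Proposition~\ref{upper} gives $\rho\lesssim k^{2-\tau}$.
\end{proof}

\subsection{Upper bound by occupation times}

It remains to treat the quick and local regimes for $\eta<0$. As in~\cite{MVY,JLM22}, we bound the probability of ever reaching a vertex of large degree. The next lemma lets us treat all smaller degrees at once.

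\begin{lemma}\label{occ}
Consider a tree whose edges are present during given time intervals and whose vertices are labelled light or heavy. Suppose that at all times each vertex has at most $D$ neighbours, at most $D'$ of them heavy, and each light vertex has at most $D'$ neighbours. Put $L=4e^{\lambda^2D}$ and assume $\lambda^2D'L^4\le1$. Then the infection started from any vertex $v$ at any time occupies $v$ for an expected total time of at most $L$.
\end{lemma}

\begin{proof}
By monotone convergence we may take a finite tree and a finite time horizon.

First allow only the edges at $v$. Let $\xi_t$ indicate that $v$ is infected, let $n_t$ count the other infected vertices, and put $\chi_0=\E\int\xi_t\de t$. With $z=1/(1+\lambda)$, the process
\[
z^{n_t}\Big(1-\xi_t+\frac{\xi_t}{2+2\lambda^2D}\Big)\in[0,1]
\]
has drift at least $\frac12\xi_tz^{n_t}$. Indeed, when $v$ is healthy the gain $\lambda n_tz^{n_t}$ from recoveries offsets the loss from reinfection. When $v$ is infected, the drift is at least $z^{n_t}\big(1-\frac{1+\lambda^2D}{2+2\lambda^2D}\big)$. Since $\E\int n_t\de t\le\lambda D\chi_0$, Jensen's inequality gives $2\ge\E\int\xi_tz^{n_t}\de t\ge\chi_0z^{\lambda D}$. Hence $\chi_0\le L/2$.

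For the whole tree we use induction on the number of vertices. An excursion of a path from $v$ to $v$ is \emph{simple} if it jumps to a light neighbour and straight back. By the induction hypothesis, the excursions that are not simple start at a mean rate of at most
\[
\lambda D'\cdot\lambda L+\lambda D\cdot\lambda D'\cdot\lambda L\cdot\lambda L\le\lambda^2D'L^3\le1/L.
\]
The first term counts a jump to a heavy neighbour and the return to $v$. The second counts a jump to a light neighbour $v'$, the next jump, the first return to $v'$, and the return to $v$.

Let $\chi$ be the expected occupation time of $v$, maximised over starting times. Split each path at the two ends of its last excursion that is not simple, if it has one. The pieces use disjoint time intervals, so $\chi\le\frac L2+\chi\cdot\frac1L\cdot\frac L2$. Thus $\chi\le L$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm2}(b), in the quick and local regimes]
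Let $k=\eps k_\lambda=d(a)$ with $\eps$ a small constant. Call vertices of type less than $a$ \emph{stars}. Call the others light if $d\le1/\lambda$, and heavy otherwise. Put $D=8\cu k$ and $D'=\lambda^{-2+(\alpha\wedge1)/2}$. Then $L$ is bounded in the quick regime, and $L=4\lambda^{-8\cu\eps}$ in the local regime. So $\lambda^2D'L^4\le1$ for small $\eps$ and $\lambda$.

Delete the stars and their subtrees. A vertex is \emph{overloaded} while it has more than $D-1$ attached children, or more than $D'-1$ heavy ones, or is light and has more than $D'-1$. Suspend the edges to its children during these times. Lemma~\ref{occ} applies to the resulting \emph{pruned} tree. Let $\chi_v$ be the time for which the infection on the pruned tree occupies $v$, and let $x_v$ be the type of $v$.

At its first visit to a child $v$, a path has avoided $\T_v$, and deleting $\T_v$ can only lift suspensions. So (M) and Lemma~\ref{occ} give, for $\phi\ge0$,
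\begin{equation}\label{gen}
\E_x\sum_{|v|=n+1}\chi_v\phi(x_v)\le\E_x\sum_{|v|=n}\chi_v\,P\phi(x_v),\qquad P\phi(z)=\lambda L\int_a^1p(z,y)\phi(y)\de y,
\end{equation}
where $|v|$ is the generation of $v$. For the root $o$, counting reinfections gives $\E_x\chi_o\le L\wedge(1+\cu\lambda^2L^2d(x))$. Considering light and heavy $x$ separately, $\E_x\chi_o\le2+\lambda Ld(x)$.

Take $\mathsf t=\beta$, $\mathsf r=\lambda L$ and $B_0=0$ in Lemma~\ref{gron} on $[a,1]$. In the quick regime $\nu>0$, so $\delta_1\lesssim\eps^{1-\alpha}$ and $\delta_2\lesssim\eps^{2-2\alpha}$. In the local regime
\[
\delta_1\lesssim\lambda L\Lg(1+k^{1-\alpha}),\qquad\delta_2\lesssim\lambda^2L^2\Lg^2(1+k^{3-\tau}+k^{2-2\alpha}),
\]
and both are $O(L^2\lambda^c)$ because $\alpha>\frac12$ and $\tau>2$. In either regime we can fix $\eps$ so that $L(\delta_1+e\delta_2)$ is small. Then $P$ has Hilbert--Schmidt norm at most $\frac12$, and \eqref{gen} gives $\int_a^1\E_x\sum_v\chi_v\de x\le2L$. In particular the pruned infection does not survive.

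The true and pruned infections agree until a star is infected or an infected vertex is overloaded. Let $\phi(z)=\lambda\int_0^ap(z,y)\de y$ and $u=\sum_{n\ge0}P^n\phi$. By \eqref{gen}, the pruned infection sends a mark to a star with probability at most $(2+\lambda Ld(x))u(x)$. Lemma~\ref{gron} with $U=\int_0^ad+\int_a^1d\,u$ gives $L\int_a^1d\,u\lesssim k^{2-\tau}$. Integrating $u=\phi+Pu$ then gives $\int_a^1u\lesssim\lambda k^{2-\tau}$. So stars contribute $O(\lambda k^{2-\tau})$ to $\rho$.

Finally, the expected number of spells in which their vertex is infected is at most $(1+\kappa_0)\E_x\sum_v\chi_v$. This is because each such spell contains a recovery of the infected vertex or ends with the vertex infected. At the first infection in a spell, the children of that spell are independent of the past. Each of the three counts defining overload is then stationary and Poisson, with mean at most a quarter of its threshold. For heavy children this uses that the mean is $O(k\lambda^\alpha)$. The thresholds exceed $c/\lambda$, while the arrival rate of children and the mean remaining length of the spell are at most $\lambda^{-C}$. So overload contributes at most $\lambda^{-C}e^{-c/\lambda}$. As $a\le\lambda k^{2-\tau}$, we conclude that $\rho\lesssim\lambda k^{2-\tau}$.
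\end{proof}

This completes the proof of Theorem~\ref{thm2}.

\section{Proof of Theorem~\ref{thm1}(b)}\label{secfast}

The lower bounds are now immediate. If $\eta<\frac12$, vertex $1$ is strong for large $N$, and Proposition~\ref{star} gives $\E[\Tex]\ge c_\lambda\theta(N^\gamma)$. For every $\eta$, the extinction time is at least the maximum of $N$ independent standard exponential variables. The upper bounds have to be proved on the finite network.

\subsection{A renewal inequality}

We index functions of $i/N$ by $i$. With a constant $C_*$ chosen below, independently of $\lambda$, put
\[
T_i^*=\begin{cases}C_*\theta_i&\text{if }\eta\ge0,\\ C_*(\lambda+1/d_i)\theta_i&\text{if }\eta<0,\end{cases}\qquad K_{ij}=\sqrt{T_i^*T_j^*}\,r_{ij}p_{ij}.
\]
Then $K_{ij}\le o(1)\frac1NH(\frac iN,\frac jN)$ as $\lambda\downarrow0$, uniformly in $i,j,N$. Indeed, if $\kappa_{ij}\ge\sqrt\lambda$, then $r_{ij}\le\sqrt\lambda(1\wedge\kappa_{ij})$. Otherwise $\eta<0$, and $d_i$ and $d_j$ are both large.

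By monotonicity of $p$, we have $H(\frac iN,\frac jN)\lesssim H(x,y)$ for $Nx\in[i-\frac12,i]$ and $Ny\in[j-\frac12,j]$. Since $H$ is bounded, the matrix $K$ has $\ell^2$-norm at most $\frac18$ for all $N$ once $\lambda$ is small. Fix such a $\lambda\le\frac12$.

\begin{proposition}\label{renewal}
Let $W\subset V\subset\{1,\dots,N\}$, with $T_i^*\le\Delta$ on $V$ and $T_i^*\ge\Delta/4$ on $W$. For $t\ge\Delta$, the probability of an infection path inside $V$ from $W\times[0,\Delta]$ to $W\times[t,\infty)$ is at most $C|W|e^{-t/(4\Delta)}$.
\end{proposition}

\begin{proof}
Run the process on $V$ with $W$ kept infected during $[0,\Delta]$. Call the spells of vertices in $W$ that meet $[0,\Delta]$ \emph{forced}.

\emph{Step 1: exploration.} We reveal edges as in the wait-and-see process of~\cite{JM,JLM19}. An edge is \emph{discovered} at its first mark just before which one of its endpoints is \emph{active}. A vertex is active throughout its forced spells, and in any other spell from the first \emph{arrival} onwards. Outside forced spells, there are two kinds of arrivals at $i$:
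\begin{itemize}
\item \emph{external}: the discovery of an edge $\{i,j\}$ with $j$ active just before;
\item \emph{internal}: an update at which $i$ is infected, counted in the new spell.
\end{itemize}
By induction over the events, infected vertices are active.

We use the filtration generated by the updates, the recoveries, and the marks at active vertices. Suppose that a pair has no discovered edge and has had an active endpoint for time $s$ since it was last resampled. The likelihood of the observations factorises over pairs. Hence, given the past at an arrival or at the start of a forced spell, such pairs are connected independently with probabilities
\begin{equation}\label{post}
\frac{p_{ij}e^{-\lambda s}}{1-p_{ij}+p_{ij}e^{-\lambda s}}\le p_{ij}.
\end{equation}

\emph{Step 2: internal arrivals.} Consider an arrival at $i$ at time $t'$, in a spell ending at $t'+\ell$. Call it \emph{unsuccessful} if $i$ has a recovery in $(t',t'+\ell)$ and, between the last such recovery and $t'+\ell$,
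\begin{itemize}
\item the edge discovered at $t'$, if there is one, has no mark, and
\item no edge at $i$ left undiscovered at $t'$ has a mark other than its first one after $t'$.
\end{itemize}
Otherwise call it \emph{successful}.

We claim that if $i$ is infected at the end of a spell that is not forced, then some arrival in that spell is successful. This is clear if no recovery follows the first arrival. Otherwise some $j$ infects $i$ after the last recovery. If $j$ was active just before this edge was discovered, that discovery is a successful arrival at $i$. If not, then $i$ was already active, and the discovery came strictly before the infecting mark. In that case the first arrival is successful.

Condition on the past at $t'$, on all later updates, and on the last recovery being at $t'+\ell-s$, with $s\le1$. By \eqref{post}, the possible edges $\{i,j\}$ violate the second condition independently. One that is present for time $s'$ after the last recovery does so with probability at most $p_{ij}\lambda s'(1\wedge\lambda\ell)\le\frac12$. These probabilities sum to at most $\cu d_i\lambda s(1\wedge\lambda\ell)$. So the arrival is unsuccessful with conditional probability at least $F(\kappa_i,A)$, where $A(\ell)=2\cu d_i\lambda(1\wedge\lambda\ell)$. By \eqref{F} we can choose $C_*$ so that this is at least $f_i:=1/(\kappa_iT_i^*)$. In particular $f_i\le1$.

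Let $\delta=1/(4\Delta)$, so that $\delta\le\kappa_if_i/4$ on $V$. Given the past,
\[
\E\big[e^{\delta\ell}\one_{\rm successful}\big]\le\frac{\kappa_i}{\kappa_i-\delta}-f_i\le1-\frac{f_i}2.
\]
Let $a_i$ be the expected sum of $e^{\delta t'}$ over all arrival times $t'$ at $i$, and $b_i$ the same over external arrivals. We first count only up to a finite horizon, so that these are finite. A possible internal arrival at the end of the last forced spell contributes at most $2$. Hence
\begin{equation}\label{ren1}
a_i\le2\cdot\one_W(i)+b_i+(1-f_i/2)a_i.
\end{equation}

\emph{Step 3: external arrivals.} Suppose that a spell of $j$ becomes active at time $t'$. Each external arrival that it causes at $i$ is the first mark after $t'$ on an edge undiscovered at $t'$. By \eqref{post}, and \eqref{first} with $\kappa_j-\delta$ in place of $\kappa(x)$, these arrivals have expected weight at most $2e^{\delta t'}r_{ij}p_{ij}/\kappa_j$. The starting times of the forced spells of $j\in W$ have expected weight at most $e^{1/4}(1+\kappa_j\Delta)\le4\kappa_j\Delta$. Put $z_j=a_j/\kappa_j+4\Delta\one_W(j)$. Together with \eqref{ren1} we get
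\[
b_i\le2\sum_{j\in V}r_{ij}p_{ij}z_j,\qquad z_j\le8\Delta\one_W(j)+2T_j^*b_j.
\]
Thus $v_i=\sqrt{T_i^*}\,b_i$ satisfies $v\le2K(16\sqrt\Delta\,\one_W+2v)$. As $\|K\|\le\frac18$, this gives $\|v\|\le8\sqrt{\Delta|W|}$. By the Cauchy--Schwarz inequality,
\[
\sum_{i\in W}b_i\le16|W|,\qquad\sum_{i\in W}z_i\le40\Delta|W|.
\]
These bounds persist as the horizon tends to infinity.

\emph{Step 4: conclusion.} We have $\int_0^\infty e^{\delta s}\P(i\text{ is active at }s)\de s\le2z_i$. If $i$ is infected at some time in $[t,\infty)$, then for each $s\in[t-\Delta,t]$ it is active at $s$ or has an external arrival after $s$. Averaging over $s$ bounds the probability of this by $e^{-\delta(t-\Delta)}(2z_i/\Delta+b_i)$. Sum over $i\in W$.
\end{proof}

If $\eta\ge\frac12$, then $T_i^*=C_*$. Taking $W=V=\{1,\dots,N\}$ gives $\P(\Tex>t)\le CNe^{-ct}$, and hence $\E[\Tex]\lesssim\log N$.

\subsection{Decomposition into scales}

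Let $\eta<\frac12$, and allow constants to depend on $\lambda$. Put
\[
\Delta_n=4^{-n}\max_iT_i^*,\qquad V_n=\{i\colon T_i^*\le\Delta_n\},\qquad W_n=V_n\setminus V_{n+1}.
\]
Since $T_i^*\asymp\theta((N/i)^\gamma)\lesssim i^{-c}\theta(N^\gamma)$, we have $\Delta_0\asymp\theta(N^\gamma)$ and $|W_n|\le C^{n+1}$. For $u\ge1$ and a large constant $M_2$, put
\[
t_n=M_2(n+u)\Delta_n,\qquad s_n=\sum_{m\ge n}2^{m-n+1}t_m.
\]
Then $s_n=2t_n+2s_{n+1}$ and $s_0\le CM_2u\Delta_0$.

If $\Tex>s_0$, there is an infection path over $[0,s_0]$. We claim that, for some $n$, it has a subpath inside $V_n$ of duration at least $t_n$ with both ends in $W_n$. Suppose not, and let the path stay in $V_n$ during an open interval of length $s_n$. Its visits to $W_n$ in that interval span a time of at most $t_n$. Before or after them, it therefore stays in $V_{n+1}$ during an open interval of length $s_{n+1}$. By induction from $n=0$ this holds for all $n$, which is impossible because $V_n$ is eventually empty.

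Cover $[0,s_0]$ by intervals of length $\Delta_n$, and use stationarity and Proposition~\ref{renewal}. For large $M_2$ we obtain
\[
\P(\Tex>s_0)\le\sum_{n\ge0}\Big(1+\frac{s_0}{\Delta_n}\Big)C|W_n|e^{-M_2(n+u)/4}\le C'e^{-u}.
\]
Integrating over $u$ gives $\E[\Tex]\lesssim\theta(N^\gamma)$, which completes the proof of Theorem~\ref{thm1}.\qed

\end{document}
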